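\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hint}{\mathcal{H}_{\mathrm{int}}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CD}{C\!D}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{\bf An elementary proof of the formula\\ for the Aharonov--Bohm wave operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the Pankrashkin--Richard formula for the wave operators
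of the Aharonov--Bohm model on $\R^2$, for all boundary conditions at the flux.
It rests on the power series of the Bessel functions, an identity between $2\times2$
matrices and two integrations by parts. The stationary representation and the scattering
operator follow from the same argument.
\end{abstract}

\section{Introduction}

A magnetic flux through one point of the plane scatters a charged particle, as Aharonov
and Bohm observed in \cite{AB}. Ruijsenaars \cite{Rui} computed the wave operators for the
regular boundary condition at that point. All the other self-adjoint realizations were
described by Adami and Teta \cite{AT} and by D\k{a}browski and \v{S}\v{t}ov\'{\i}\v{c}ek
\cite{DS}; see \cite{F} for a survey. Richard \cite{R} noticed that their wave operators
are built from functions of the generator of dilations $A$ and functions of the Laplacian
$H_0$. Pankrashkin and Richard \cite{PR} then obtained these functions in closed form.
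Their formula underlies the topological Levinson theorems of \cite{KPR}.

The derivation in \cite{PR} is stationary. It passes through the Krein resolvent formula,
boundary values of hypergeometric functions and Mellin transforms of distributions, and it
uses the results of \cite{Rui} and trace class scattering theory. Our purpose is to prove
the same theorem without any of these tools. The starting point is that the formula can be
rewritten, in the two channels which feel the boundary condition, as
\begin{equation}\label{affine}
W=W^{\rm F}\big(1-T(\sqrt{H_0})\big)+W^{\rm K}\,T(\sqrt{H_0}).
\end{equation}
Here $T$ is a $2\times2$ matrix function, while $W^{\rm F}$ and $W^{\rm K}$ are functions
of $A$ which tend to $1$ at $-\infty$. They turn out to be the wave operators of the
Friedrichs and of the Krein extension. Since the two coefficients in \eqref{affine} add up
to $1$, and since $A$ drifts to $-\infty$ along the free evolution as $t\to-\infty$, the
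operator $W$ has the correct incoming asymptotics \emph{whatever $T$ is}. It also
intertwines the differential expressions whatever $T$ is. Only the boundary condition is
left, and this is a linear equation for $T$.

Section \ref{sec:setting} fixes the notation. In Section \ref{sec:bc} we recall the
boundary conditions and solve the equation for $T$. Section \ref{sec:dil} contains the two
analytic lemmas, one on the Hankel transform and one on the free evolution.
The result of \cite{PR} is stated and proved in Section \ref{sec:scat} as Theorem
\ref{main}, including the equality of the time dependent and stationary wave operators.
The scattering operator is obtained in Section \ref{sec:S}, and the last section compares
the proof with earlier ones. No result of \cite{PR} is assumed.

\begin{rem}
Several of the ideas have a history. Generalized eigenfunctions built from $J_\nu$ and
$J_{-\nu}$ appear in \cite{DS}, for a dense set of boundary conditions, together with the
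strategy of comparing a candidate wave operator with the free evolution. Time dependent
arguments of this kind are also found in \cite{OP,BDG,DGZ}. The closest precedent of
\eqref{affine} is due to Derezi\'nski and Richard \cite{DR}, who combine the Hankel
transforms of orders $\pm\nu$ for a single channel. Our contribution is to use
\eqref{affine} for the coupled channels as the starting point of the proof, and to check
the asymptotic condition in the spectral representation of $A$.
\end{rem}

\section{General setting}\label{sec:setting}

We work in $\HH=L^2(\R^2)$, with a scalar product linear in its second argument, and set
$H_0=-\Delta$ and $\R_+=(0,\infty)$. Fix $\alpha\in(0,1)$, and let $H_\alpha$ be the
closure of
\[
(-i\nabla-A_\alpha)^2,\qquad A_\alpha(x,y)=-\alpha\,\frac{(-y,x)}{x^2+y^2},
\]
defined on $C_c^\infty(\R^2\setminus\{0\})$. The expansion
$f=\sum_{m\in\Z}f_m(r)\,e^{im\theta}/\sqrt{2\pi}$ splits $\HH$ into channels $\HH_m$, each
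identified with $\HH_r=L^2(\R_+,r\dd r)$. The adjoint $H_\alpha^*$ is the orthogonal sum of
the maximal operators associated with $L_{|m+\alpha|}$, where
\[
L_\nu=L_{-\nu}=-\partial_r^2-r^{-1}\partial_r+\nu^2r^{-2}.
\]
By Weyl's criterion \cite[Appendix to X.1]{RS}, $L_\nu$ is in the limit point case at
$\infty$, and it is so at $0$ exactly when $|\nu|\geq1$. Boundary terms therefore occur
only at $r=0$ and only in $\Hint=\HH_0\oplus\HH_{-1}$. We write the elements of $\Hint$ as
columns $(f_0,f_{-1})^T$, and put
\[
N=\diag(\alpha,1-\alpha),\qquad \sigma=\diag(1,-1),\qquad c=\frac{\pi}{2\sin(\pi\alpha)}.
\]
Note that $\sin(\pi N)$ is the scalar $\sin(\pi\alpha)$, and so $\Gamma(N)\Gamma(1-N)=2c$.

\section{Boundary conditions}\label{sec:bc}

The definition of the operators is standard \cite{DS,PR,F}; we include its justification
for completeness. If $0<\nu<1$ and $L_\nu u=h\in\HH_r$, then $u$ differs from a combination
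of $r^{-\nu}$ and $r^\nu$ by
\[
\frac1{2\nu}\int_0^r\big((s/r)^\nu-(r/s)^\nu\big)h(s)\,s\dd s .
\]
By the Cauchy--Schwarz inequality, this term is $o(r)$ and its derivative is $o(1)$ as
$r\to0$. Hence each $f\in\dom(H_\alpha^*)$ determines two vectors
$\Gamma_1f,\Gamma_2f\in\C^2$ by
\begin{equation}\label{bv}
(f_0,f_{-1})^T(r)=r^{-N}\,\Gamma_1f+r^{N}(2N)^{-1}\,\Gamma_2f+o(r).
\end{equation}
Cutting off the functions $r^{\pm\nu}$ shows that all values are attained, and integration
by parts gives
$\langle f,H_\alpha^*g\rangle-\langle H_\alpha^*f,g\rangle
=\langle\Gamma_1f,\Gamma_2g\rangle-\langle\Gamma_2f,\Gamma_1g\rangle$.

Let $C,D$ be $2\times2$ matrices with
\begin{equation}\label{CD}
CD^*=DC^*,\qquad \det(CC^*+DD^*)\neq0,
\end{equation}
and let $H_\alpha^{\CD}$ be the restriction of $H_\alpha^*$ defined by
$C\Gamma_1f=D\Gamma_2f$. By \eqref{CD} and a count of dimensions, this condition means that
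$(\Gamma_1f,\Gamma_2f)=(D^*v,C^*v)$ for some $v\in\C^2$. The boundary form thus vanishes
for all such $f$ if and only if $C\Gamma_1g=D\Gamma_2g$, which shows that $H_\alpha^{\CD}$
is self-adjoint. Every self-adjoint extension of $H_\alpha$ is of this form. The pairs
$(1,0)$ and $(0,1)$ give the Friedrichs and the Krein extension.

For $\kappa>0$ we introduce the diagonal matrix
\[
G=G(\kappa)=\Gamma(1-N)\,e^{-i\pi N/2}\,(\kappa/2)^N .
\]

\begin{lemma}\label{matrix}
The matrix $DG^2+cC$ is invertible for all $\kappa>0$. The smooth function
$T=\sigma G\,(DG^2+cC)^{-1}DG\sigma$ satisfies
\begin{equation}\label{eqT}
C\,G^{-1}\sigma T=c^{-1}D\,G\sigma(1-T).
\end{equation}
\end{lemma}

\begin{proof}
For the invertibility we argue as in \cite{PR}. If $(DG^2+cC)^*v=0$, then
$\langle D^*v,(G^2)^*D^*v\rangle=-c\langle v,DC^*v\rangle$ is real. Since
$\operatorname{Im}G^2=-\sin(\pi\alpha)G^*G$ is negative definite, $D^*v=0$. Then $C^*v=0$
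as well, and $v=0$ by \eqref{CD}. Equation \eqref{eqT} is a rearrangement of
$(DG^2+cC)\,G^{-1}\sigma T=DG\sigma$.
\end{proof}

\section{Hankel transforms and the dilation group}\label{sec:dil}

The generator $A=-i(r\partial_r+1)$ of the dilations $f(r)\mapsto e^\tau f(e^\tau r)$
becomes multiplication by $x$ under the Mellin transform
\[
[\M f](x)=(2\pi)^{-1/2}\int_0^\infty r^{-ix}f(r)\dd r ,
\]
which is unitary from $\HH_r$ to $L^2(\R)$. For $\nu>-1$ and $g\in C_c^\infty(\R_+)$ let
\[
[F_\nu g](r)=\int_0^\infty J_\nu(\kappa r)g(\kappa)\,\kappa\dd\kappa,\qquad
J_\nu(w)=\sum_{n\geq0}\frac{(-1)^n(w/2)^{2n+\nu}}{n!\,\Gamma(n+\nu+1)}.
\]
The function $F_\nu g$ is smooth on $\R_+$. Bessel's equation and the first term of the
series give
\begin{align}
L_\nu F_\nu g&=F_\nu(\kappa^2g),\label{ode}\\
[F_\nu g](r)&=\frac{r^\nu}{\Gamma(1+\nu)}\int_0^\infty(\kappa/2)^\nu g(\kappa)\,
\kappa\dd\kappa+O(r^{\nu+2}),\qquad r\to0.\label{zero}
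\end{align}
The next formula is classical; see \cite[Ch.~VIII]{Ti}, and \cite{BDG,DR} for its operator
form. We obtain it by testing on Gaussians, the device by which Tate \cite{Ta} computes
local Gamma factors.

\begin{lemma}\label{hankel}
For $\nu>-1$ and $g\in C_c^\infty(\R_+)$ one has $F_\nu g\in\HH_r$ and
\[
[\M F_\nu g](x)=\xi_\nu(x)\,[\M g](-x),\qquad
\xi_\nu(x)=2^{-ix}\,\frac{\Gamma\big(\frac12(\nu+1-ix)\big)}{\Gamma\big(\frac12(\nu+1+ix)\big)}.
\]
\end{lemma}

\begin{proof}
Define $V$ on $\HH_r$ by $[\M Vg](x)=\xi_\nu(x)[\M g](-x)$. As
$\xi_\nu(-x)=\overline{\xi_\nu(x)}=1/\xi_\nu(x)$, the operator $V$ is unitary and
self-adjoint. For $s>0$ let $e_s(r)=r^\nu e^{-sr^2/2}$. Euler's integral gives
\[
[\M e_s](x)=(8\pi)^{-1/2}(2/s)^{(\nu+1-ix)/2}\,\Gamma\big(\tfrac12(\nu+1-ix)\big),
\]
whence $Ve_s=s^{-\nu-1}e_{1/s}$. Integrating the series term by term, we also get
\[
\int_0^\infty J_\nu(\kappa r)e_s(r)\,r\dd r
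=\frac{\kappa^\nu}{s^{\nu+1}}\sum_{n\geq0}\frac{(-1)^n}{n!}\Big(\frac{\kappa^2}{2s}\Big)^n
=[Ve_s](\kappa).
\]
The same computation without the signs shows absolute convergence, locally uniformly in
$\kappa$. So Fubini's theorem yields
$\int_0^\infty e_s\,F_\nu g\;r\dd r=\langle Ve_s,g\rangle=\langle e_s,Vg\rangle$ for all
$s>0$. By uniqueness of the Laplace transform in the variable $r^2/2$, $F_\nu g=Vg$.
\end{proof}

The unitary Fourier transform of $\R^2$ acts in $\HH_m$ as
$f_m\mapsto\hat f_m=(-i)^{|m|}F_{|m|}f_m$, with inverse $i^{|m|}F_{|m|}$
\cite[Ch.~IV]{SW}, and it turns $H_0$ into multiplication by $\kappa^2$. For a $2\times2$
matrix function $b$, the operator $b(\sqrt{H_0})$ in $\Hint$ is multiplication of
$\hat f=(\hat f_0,\hat f_{-1})^T$ by $b(\kappa)$. This is the convention of \cite{PR}.

Let $\DD$ consist of the $f\in\HH$ with finitely many nonzero components, all satisfying
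$\hat f_m\in C_c^\infty(\R_+)$. This space is dense and invariant under $H_0$ and
$e^{-itH_0}$, and $\DD\cap\Hint$ is invariant under $b(\sqrt{H_0})$ for every smooth $b$.

For $\nu,\mu>-1$ we set
\[
\omega_{\nu,\mu}(x)=e^{i\pi(\mu-\nu)/2}\,\xi_\nu(x)\,\xi_\mu(-x),
\]
a continuous function of modulus one. Applying Lemma \ref{hankel} to $\hat f_m$ with the
orders $|m|$ and $\nu$, we find for $f\in\DD$
\begin{equation}\label{omegaA}
\omega_{\nu,|m|}(A)f_m=(-1)^m\,e^{-i\pi\nu/2}\,F_\nu\hat f_m .
\end{equation}
Stirling's formula $\Gamma(z+a)/\Gamma(z+b)=z^{a-b}\big(1+O(1/|z|)\big)$
\cite[6.1.47]{AS}, used with $z=\pm ix/2$, gives
\begin{equation}\label{limits}
\omega_{\nu,\mu}(x)=
\begin{cases}
1+O(1/|x|),&x\to-\infty,\\
e^{i\pi(\mu-\nu)}+O(1/|x|),&x\to+\infty.
\end{cases}
\end{equation}

Our only dynamical input is the following estimate, of the kind introduced into scattering
theory by Perry \cite{P}.

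\begin{lemma}\label{propag}
Let $\psi$ be a bounded function on $\R$ with $\psi(x)=\psi(\pm\infty)+O(1/|x|)$ as
$x\to\pm\infty$, and let $f\in\DD\cap\HH_m$. Then
\[
\big\|\big(\psi(A)-\psi(\pm\infty)\big)e^{-itH_0}f\big\|=O(1/|t|),\qquad t\to\pm\infty.
\]
\end{lemma}

\begin{proof}
Let $\hat f_m$ be supported in $[a,b]\subset\R_+$. By Lemma \ref{hankel},
\[
\big|[\M e^{-itH_0}f](x)\big|
=(2\pi)^{-1/2}\Big|\int_a^be^{i(x\ln\kappa-t\kappa^2)}\hat f_m(\kappa)\dd\kappa\Big|.
\]
In the region $x/t\leq a^2$, the derivative $(x-2t\kappa^2)/\kappa$ of the phase has
modulus at least $(|x|+a^2|t|)/(2b)$, and the next two derivatives are $O(|x|+|t|)$. Two
integrations by parts bound the integral by $O\big((|x|+|t|)^{-2}\big)$, so this region
contributes $O(|t|^{-3/2})$ to the norm. In the region $x/t>a^2$ one has
$\psi(x)-\psi(\pm\infty)=O(1/|t|)$ uniformly.
\end{proof}

\section{Scattering theory}\label{sec:scat}

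Fix $(C,D)$ satisfying \eqref{CD} and write $H=H_\alpha^{\CD}$. The time dependent wave
operators $\Omega_\pm$ are the strong limits of $e^{itH}e^{-itH_0}$ as $t\to\pm\infty$. The
stationary wave operator \cite[Def.~2.7.2]{Y} is defined, for $f\in\DD$ and $g\in\HH$, by
\begin{equation}\label{stat}
\langle\widetilde\Omega_-f,g\rangle=\int_0^\infty\lim_{\eps\to0+}\frac\eps\pi
\big\langle(H_0-\lambda+i\eps)^{-1}f,(H-\lambda+i\eps)^{-1}g\big\rangle\dd\lambda ,
\end{equation}
provided that the limit exists almost everywhere and is integrable. The existence of these
operators is part of what we prove.

Here are the functions which enter the formula of \cite{PR}. With $\mu=|m|$ and
$\nu=|m+\alpha|$, they are $\varphi_m^-=\omega_{\nu,\mu}$ for $m\in\Z$, that is
\[
\varphi_m^-(x)=e^{i\pi(\mu-\nu)/2}\,
\frac{\Gamma\big(\frac12(\mu+1+ix)\big)}{\Gamma\big(\frac12(\mu+1-ix)\big)}\,
\frac{\Gamma\big(\frac12(\nu+1-ix)\big)}{\Gamma\big(\frac12(\nu+1+ix)\big)},
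\]
then, for $m\in\{0,-1\}$,
\[
\tilde\varphi_m(x)=\frac{e^{-i\pi\mu/2}\,e^{\pi x/2}}{2\pi}\,
\frac{\Gamma\big(\frac12(\mu+1+ix)\big)}{\Gamma\big(\frac12(\mu+1-ix)\big)}\,
\Gamma\Big(\frac{1+\nu-ix}2\Big)\Gamma\Big(\frac{1-\nu-ix}2\Big),
\]
and finally the matrix
\[
\widetilde S(\kappa)=2i\sin(\pi\alpha)\,G\,(DG^2+cC)^{-1}DG\sigma
=2i\sin(\pi\alpha)\,\sigma T(\kappa).
\]

\begin{lemma}\label{reflection}
For $m\in\{0,-1\}$, $\mu=|m|$ and $\nu=|m+\alpha|$ one has
\begin{equation}\label{diff}
2i\sin(\pi\alpha)(-1)^m\,\tilde\varphi_m=\omega_{-\nu,\mu}-\omega_{\nu,\mu}.
\end{equation}
In particular, $\tilde\varphi_m$ is continuous and tends to $0$ at $-\infty$ and to $1$ at
$+\infty$, with errors $O(1/|x|)$.
\end{lemma}

\begin{proof}
Put $p_\pm=\frac12(1\pm\nu-ix)$. The reflection formula for $\Gamma$ gives
\[
\xi_{\pm\nu}(x)=2^{-ix}\frac{\Gamma(p_\pm)}{\Gamma(1-p_\mp)}
=2^{-ix}\,\Gamma(p_+)\Gamma(p_-)\,\frac{\sin(\pi p_\mp)}\pi .
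\]
Moreover $e^{i\pi\nu/2}\sin(\pi p_+)-e^{-i\pi\nu/2}\sin(\pi p_-)=i\sin(\pi\nu)e^{\pi x/2}$.
Since $\sin(\pi\nu)=\sin(\pi\alpha)$ and $e^{i\pi\mu/2}=(-1)^me^{-i\pi\mu/2}$, this proves
\eqref{diff}. The limits follow from \eqref{limits}.
\end{proof}

\begin{theorem}[Pankrashkin--Richard]\label{main}
For every $\alpha\in(0,1)$ and every pair $(C,D)$ satisfying \eqref{CD}, the operators
$\Omega_-$ and $\widetilde\Omega_-$ exist and coincide. On $\HH_m$ with $m\notin\{0,-1\}$
they equal $\varphi_m^-(A)$. The function $\widetilde S$ is bounded, and
\begin{equation}\label{formula}
\Omega_-\big|_{\Hint}=
\begin{pmatrix}\varphi_0^-(A)&0\\0&\varphi_{-1}^-(A)\end{pmatrix}
+\begin{pmatrix}\tilde\varphi_0(A)&0\\0&\tilde\varphi_{-1}(A)\end{pmatrix}
\widetilde S(\sqrt{H_0}),
\end{equation}
where $\tilde\varphi_m\in C([-\infty,+\infty],\C)$, $\tilde\varphi_m(-\infty)=0$ and
$\tilde\varphi_m(+\infty)=1$.
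\end{theorem}

\begin{proof}
The properties of $\tilde\varphi_m$ are in Lemma \ref{reflection}. Let $W:\DD\to\HH$ be the
operator given by the announced formulae.

\smallskip
a) \emph{$W$ maps $\DD$ into $\dom(H)$, and $HW=WH_0$ on $\DD$.}
For $f\in\DD\cap\HH_m$ with $m\notin\{0,-1\}$ this follows from \eqref{omegaA} and
\eqref{ode}, as there is no boundary condition. Let $f\in\DD\cap\Hint$. By \eqref{diff},
$W$ has the form \eqref{affine} with
\[
W^{\rm F}=\diag\big(\omega_{\alpha,0}(A),\omega_{1-\alpha,1}(A)\big),\qquad
W^{\rm K}=\diag\big(\omega_{-\alpha,0}(A),\omega_{\alpha-1,1}(A)\big).
\]
Writing $F_{\pm N}=\diag(F_{\pm\alpha},F_{\pm(1-\alpha)})$, we get from \eqref{omegaA}
\[
Wf=e^{-i\pi N/2}F_N\big[\sigma(1-T)\hat f\,\big]+e^{i\pi N/2}F_{-N}\big[\sigma T\hat f\,\big].
\]
Both brackets are in $C_c^\infty(\R_+;\C^2)$, so \eqref{ode} shows that
$Wf\in\dom(H_\alpha^*)$ and $H_\alpha^*Wf=WH_0f$. Now compare \eqref{zero} with \eqref{bv}.
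The remainders are $o(r)$, and $2N\,\Gamma(1+N)^{-1}=c^{-1}\Gamma(1-N)$. Therefore
\[
\Gamma_1Wf=\int_0^\infty G^{-1}\sigma T\hat f\;\kappa\dd\kappa,\qquad
\Gamma_2Wf=c^{-1}\int_0^\infty G\sigma(1-T)\hat f\;\kappa\dd\kappa ,
\]
and \eqref{eqT} gives $C\Gamma_1Wf=D\Gamma_2Wf$.

\smallskip
b) \emph{$\Omega_-$ exists and equals $W$ on $\DD$.}
Let $f\in\DD$ and $u(t)=We^{-itH_0}f$. The operator $W$ is bounded on the functions whose
Fourier transform is supported in a fixed annulus. Hence $u$ is differentiable, and
$iu'=Hu$ by a). It follows that
\begin{equation}\label{intertw}
We^{-itH_0}f=e^{-itH}Wf .
\end{equation}
Recall that $\varphi_m^-(-\infty)=1$ and $\tilde\varphi_m(-\infty)=0$, and that
$\widetilde S(\sqrt{H_0})$ preserves $\DD\cap\Hint$ and commutes with $e^{-itH_0}$. Lemma
\ref{propag} thus gives, as $t\to-\infty$,
\begin{equation}\label{rate}
\big\|Wf-e^{itH}e^{-itH_0}f\big\|=\big\|(W-1)e^{-itH_0}f\big\|=O(1/|t|).
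\end{equation}
By density, $\Omega_-$ exists on $\HH$. It is an isometry which extends $W$.

\smallskip
c) \emph{$\widetilde S$ is bounded.}
Set $S(\kappa)=\diag(e^{-i\pi\alpha},e^{i\pi\alpha})+\widetilde S(\kappa)$. Define $S$ on
$\DD$ as $S(\sqrt{H_0})$ in $\Hint$, and as the constant $e^{i\pi(|m|-|m+\alpha|)}$ in every
other channel. Using the limits at $+\infty$ in Lemma \ref{propag}, we get in the same way
\begin{equation}\label{out}
\big\|Wf-e^{itH}e^{-itH_0}Sf\big\|\longrightarrow0,\qquad t\to+\infty .
\end{equation}
Hence $\|Sf\|=\|Wf\|=\|f\|$ for $f\in\DD$. Taking $\hat f=\eta(\kappa)v$ with arbitrary
$\eta\in C_c^\infty(\R_+)$ and $v\in\C^2$, we see that each $S(\kappa)$ is isometric, hence
unitary. So $\|\widetilde S(\kappa)\|\leq2$, and \eqref{formula} extends by continuity to
all of $\Hint$.

\smallskip
d) \emph{$\widetilde\Omega_-=\Omega_-$.}
Let $f\in\DD$ and $g\in\HH$, and abbreviate $R_0=(H_0-\lambda+i\eps)^{-1}$ and
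$R=(H-\lambda+i\eps)^{-1}$. By \eqref{intertw} one has $\Omega_-R_0=R\,\Omega_-$, so that
\begin{equation}\label{split}
\frac\eps\pi\langle R_0f,Rg\rangle=\frac\eps\pi\langle R\,\Omega_-f,Rg\rangle
+\frac\eps\pi\big\langle(1-\Omega_-)R_0f,Rg\big\rangle .
\end{equation}
We use Fatou's theorem: the Poisson integral of a finite complex measure on $\R$ converges
almost everywhere to the density of its absolutely continuous part. Let $E$ and $E_0$ be
the spectral measures of $H$ and $H_0$. The first term on the right of \eqref{split} is the
Poisson integral of
$\langle\Omega_-f,E(\cdot)g\rangle=\langle f,E_0(\cdot)\Omega_-^*g\rangle$. This measure is
absolutely continuous, is carried by $\R_+$ and has total mass
$\langle\Omega_-f,g\rangle$. So the first term contributes $\langle\Omega_-f,g\rangle$ to
\eqref{stat}.

Fatou's theorem for $\langle g,E(\cdot)g\rangle$ shows that $\|Rg\|=O(\eps^{-1/2})$ for
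almost every $\lambda$. On the other hand, \eqref{rate} gives
\[
\|(1-\Omega_-)R_0f\|\leq\int_0^\infty e^{-\eps s}\,\big\|(1-\Omega_-)e^{isH_0}f\big\|\dd s
=O(|\ln\eps|).
\]
The second term in \eqref{split} is thus $O(\eps^{1/2}|\ln\eps|)$ for almost every
$\lambda$, and it contributes nothing.
\end{proof}

\section{Scattering operator}\label{sec:S}

As in \cite{PR}, the scattering operator is obtained by giving the functions of $A$ in
\eqref{formula} their values at $+\infty$. The work has already been done in step c).

\begin{prop}
The wave operator $\Omega_+$ exists and equals $\Omega_-S^*$. The scattering operator
$\Omega_+^*\Omega_-$ equals $S$. In particular, its restriction to $\Hint$ is given by the
unitary matrices
\[
S(\kappa)=\begin{pmatrix}e^{-i\pi\alpha}&0\\0&e^{i\pi\alpha}\end{pmatrix}+\widetilde S(\kappa).
\]
\end{prop}

\begin{proof}
By step c), $S$ extends to a unitary operator on $\HH$. Then \eqref{out} says that
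$\Omega_+$ exists on the dense set $S\DD$, hence everywhere, and that $\Omega_+S=\Omega_-$.
Since $\Omega_+$ is an isometry, $\Omega_+^*\Omega_-=S$.
\end{proof}

\section{Final remarks}

For $(C,D)=(1,0)$ one has $T=0$, and for $(C,D)=(0,1)$ one has $T=1$. Thus $W^{\rm F}$ and
$W^{\rm K}$ are indeed the wave operators of the Friedrichs and Krein extensions in $\Hint$.
These two cases, which go back to \cite{Rui,BDG}, are consequences of the proof and were
not used in it.

Asymptotic completeness is not part of Theorem \ref{main} and was not used either. It
follows in the usual way. For $(C,D)=(1,0)$ the wave operators are unitary because
$|\varphi_m^-|=1$. For any other pair the resolvent changes by an operator of rank at most
two, so the Kuroda--Birman theorem \cite[Thm.~XI.9]{RS} and the chain rule apply.

Let us finally compare with the other routes. The argument of \cite{DS} first normalizes
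the generalized eigenfunctions by means of distributional integrals of products of Bessel
functions, and then appeals to stationary phase. The one-channel theory of \cite{DR}, which
also covers non-self-adjoint operators, is built on the kernel of the resolvent, its
boundary values and the spectral density. The short proof in \cite[Prop.~2.1]{DGZ} treats
the Friedrichs extension through the expansion of $J_\nu$ at infinity, and the Gamma
quotients are computed separately there. The proof above needs neither a formula for the
resolvent, nor an eigenfunction expansion, nor the behavior of any Bessel function at
infinity. The Gamma quotients of Lemma \ref{hankel}, which are needed for the statement in
any case, also supply the asymptotic condition, and no boundary condition requires a
separate treatment.

\begin{thebibliography}{99}

\bibitem{AS} M.~Abramowitz, I.~A.~Stegun, \emph{Handbook of mathematical functions},
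National Bureau of Standards, 1964.

\bibitem{AT} R.~Adami, A.~Teta, \emph{On the Aharonov--Bohm Hamiltonian},
Lett. Math. Phys. \textbf{43} (1998), 43--54.

\bibitem{AB} Y.~Aharonov, D.~Bohm, \emph{Significance of electromagnetic potentials in the
quantum theory}, Phys. Rev. \textbf{115} (1959), 485--491.

\bibitem{BDG} L.~Bruneau, J.~Derezi\'nski, V.~Georgescu, \emph{Homogeneous Schr\"odinger
operators on half-line}, Ann. Henri Poincar\'e \textbf{12} (2011), 547--590.

\bibitem{DS} L.~D\k{a}browski, P.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Aharonov--Bohm effect
with $\delta$-type interaction}, J. Math. Phys. \textbf{39} (1998), 47--62.

\bibitem{DGZ} P.~D'Ancona, X.~Gao, J.~Zhang, \emph{$L^p$ bounds for wave operators with
critical electromagnetic potentials}, arXiv:2609.07464.

\bibitem{DR} J.~Derezi\'nski, S.~Richard, \emph{On Schr\"odinger operators with inverse
square potentials on the half-line}, Ann. Henri Poincar\'e \textbf{18} (2017), 869--928.

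\bibitem{F} D.~Fermi, \emph{The Aharonov--Bohm Hamiltonian: self-adjointness, spectral and
scattering properties}, arXiv:2407.15115.

\bibitem{KPR} J.~Kellendonk, K.~Pankrashkin, S.~Richard, \emph{Levinson's theorem and higher
degree traces for Aharonov--Bohm operators}, J. Math. Phys. \textbf{52} (2011), 052102.

\bibitem{OP} C.~R.~de Oliveira, M.~Pereira, \emph{Scattering and self-adjoint extensions of
the Aharonov--Bohm Hamiltonian}, arXiv:1008.2906.

\bibitem{PR} K.~Pankrashkin, S.~Richard, \emph{Spectral and scattering theory for the
Aharonov--Bohm operators}, Rev. Math. Phys. \textbf{23} (2011), 53--81; arXiv:0911.4715.

\bibitem{P} P.~A.~Perry, \emph{Mellin transforms and scattering theory. I. Short range
potentials}, Duke Math. J. \textbf{47} (1980), 187--193.

\bibitem{RS} M.~Reed, B.~Simon, \emph{Methods of modern mathematical physics}, Vols.~II and
III, Academic Press, 1975 and 1979.

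\bibitem{R} S.~Richard, \emph{New formulae for the Aharonov--Bohm wave operators},
arXiv:0811.3963.

\bibitem{Rui} S.~N.~M.~Ruijsenaars, \emph{The Aharonov--Bohm effect and scattering theory},
Ann. Physics \textbf{146} (1983), 1--34.

\bibitem{SW} E.~M.~Stein, G.~Weiss, \emph{Introduction to Fourier analysis on Euclidean
spaces}, Princeton University Press, 1971.

\bibitem{Ta} J.~Tate, \emph{Fourier analysis in number fields and Hecke's zeta-functions},
thesis, Princeton University, 1950.

\bibitem{Ti} E.~C.~Titchmarsh, \emph{Introduction to the theory of Fourier integrals},
2nd ed., Clarendon Press, 1948.

\bibitem{Y} D.~R.~Yafaev, \emph{Mathematical scattering theory: general theory},
American Mathematical Society, 1992.

\end{thebibliography}

\end{document}
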